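# Recurrent extensions of Markov processes from an arbitrary boundary, and Cramér's condition at a vertex

Claude

*Autonomous unpublished manuscript*

We determine all the Hunt processes that extend a given Hunt process stopped on a closed set $F$. They are in one-to-one correspondence with pairs formed by a Hunt process on $F$ and a kernel of excursion measures, subject to explicit conditions. The main condition is that the process on $F$ jumps at least as often as the excursions require. No symmetry, duality, Feller property or regularity of $F$ is assumed. As an application, we obtain a necessary and sufficient condition of Cramér type for a self-similar process with a Lévy boundary condition on a ray to pass through the vertex.

*Keywords:* boundary process; Cramér's condition; excursion theory; exit systems; Itô's synthesis theorem; self-similar Markov processes

## 1. Introduction and main result

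Let $(E,d)$ be a locally compact separable metric space and $\mathbb D$ the space of càdlàg paths $w:[0,\infty[\to E$. We write $X$ for the canonical process, $(\mathcal G_t)$ for its natural filtration and $s_t$ for the shift. A *Hunt process* is a family $\mathbb P=(\mathbb P_x)$ of probability measures on $\mathbb D$, Borel in $x$, with $\mathbb P_x(X_0=x)=1$, which is strong Markov and quasi-left-continuous in $(\mathcal G_{t+})$.

Fix a non-empty closed set $F\subset E$, and put $D=E\setminus F$ and

$$T(w)=\inf\{t>0:w(t)\in F\text{ or }w(t-)\in F\}.$$

For a Hunt process, $T$ is a.s. the hitting time of $F$. We are given a Hunt process $\mathbb P^0$, the *minimal process*, which reaches $F$ in a finite time and is stopped there. (Killing is covered by making the cemetery an isolated point of $F$.) An *extension* is a Hunt process $\mathbb P$ such that $X_{\cdot\wedge T}$ has law $\mathbb P^0_x$ under $\mathbb P_x$, for all $x\in D$. Our purpose is to find all the extensions.

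When $F$ is a point, the answer is Itô's synthesis theorem [10]. Extensions correspond to excursion measures, and Salisbury [20] found the exact conditions on these measures; see also [2]. This correspondence underlies the work of Vuolle-Apiala [25] and Rivero [18] on the positive self-similar Markov processes (pssMp) of Lamperti [14]. That work culminated in the theorem of Rivero [19] and Fitzsimmons [8]: a self-similar recurrent extension that leaves $0$ continuously exists exactly under Cramér's condition. Later versions, for real-valued processes [17] and stable processes in a cone [13], also restart the process from one point.

In several dimensions the boundary is seldom a point. An excursion need not end where it began, and the excursions no longer form a Poisson point process. It is well understood how to decompose a *given* extension into a process on $F$ and excursion laws; see Motoo [16], Maisonneuve [15], Jacobs [11] and Kaspi [12]. The converse problem is to decide which data come from an extension. It has been treated for elliptic diffusions in smooth domains by Sato and Ueno [22] and for symmetric processes through Dirichlet forms [6, 9]. It has also been treated in models where the process on $F$ solves a stochastic equation driven by the excursions, by Watanabe [26] and recently by Béthencourt and Fournier [1]. Salisbury [21] used exit systems from a general set to obtain new right processes from old ones.

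To our knowledge, no necessary and sufficient conditions on the boundary data alone were available in general. We now state such conditions.

Let $\mathcal U$ be the set of paths with $0<T<\infty$ and $w(t)=w(T)\in F$ for $t\ge T$. A Borel kernel $n=(n_b,b\in F)$ from $F$ to $\mathcal U$ is an *excursion kernel* if the following hold for every $b\in F$.

**(K1)** $m(b):=1-n_b(1-e^{-T})\ge0$, and $n_b(\sup_t d(w(t),b)>\varepsilon)<\infty$ for all $\varepsilon>0$.

**(K2)** For $r\ge0$, $\mathcal G_r$-measurable $W\ge0$ and measurable $G\ge0$,
$$n_b(W\cdot G\circ s_r,\ w(r)\in D)=n_b(W\,\mathbb E^0_{w(r)}(G),\ w(r)\in D).$$

**(K3)** $n_b$ is carried by $\{w(0)\in D\cup\{b\}\}$, and one of the following holds:

- (a) $n_b(\Lambda)\in\{0,\infty\}$ for every $\Lambda\in\mathcal G_{0+}$ contained in $\{w(0)=b\}$;
- (b) $m(b)=0$, and $n_b$ is finite, carried by $\{w(0)=b\}$ and trivial on $\mathcal G_{0+}$.

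These are the conditions of Itô and Salisbury, imposed point by point. Let $I$ be the set of points where (b) holds; these will be the irregular points of the extension. It is a Borel set, being the set where $n_b$ is finite, non-zero and carried by $\{w(0)=b\}$.

A *boundary system* is a pair $(\mathbb Q,n)$, where $n$ is an excursion kernel and $(Y,\mathbb Q)$ is a Hunt process on $F$, such that the following hold for every $b\in F$.

**(B1)** For every $\ell>0$ and every Borel $\psi\ge0$ on $F\times F$ that vanishes on the diagonal,
$$\mathbb Q_b\Big(\sum_{s\le\ell}\psi(Y_{s-},Y_s)\Big)\ \ge\ \mathbb Q_b\Big(\int_0^\ell n_{Y_s}\big(\psi(Y_s,w(T))\big)\,ds\Big).$$

**(B2)** For all $\ell,\varepsilon>0$, $\int_0^\ell n_{Y_s}(\sup_t d(w(t),Y_s)>\varepsilon)\,ds<\infty$, $\mathbb Q_b$-a.s.

**(B3)** If $b\notin I$, then $\mathbb Q_b$-a.s., for every $\ell>0$, either $\int_0^\ell m(Y_s)\,ds>0$ or $\int_0^\ell n_{Y_s}(\mathcal U)\,ds=\infty$. If $b\in I$, then $Y$ stays at $b$ for an exponential time of parameter $n_b(w(T)\ne b)$, and forever if this parameter is zero.

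Condition (B1) expresses that an excursion from $b$ to $b'$ is seen on the boundary as a jump from $b$ to $b'$. Condition (B2) keeps the paths càdlàg, and (B3) prevents $Y$ from moving while real time stands still. A Borel set $N\subset F$ is *null* if $Y$ spends no time in it, whatever the starting point. We identify kernels that differ only on a null set.

A *realization* of $(\mathbb Q,n)$ is defined on a space with a filtration $(\mathcal H_\ell)$ satisfying the usual conditions. It consists of a process $Y$, strong Markov with laws $\mathbb Q$ and quasi-left-continuous in $(\mathcal H_\ell)$, and an optional $\mathcal U$-valued point process $(e_\ell,\ell\in J)$, where $J\subset\,]0,\infty[$ is exhausted by a sequence of stopping times. We require that $e_\ell(T)=Y_\ell$ for $\ell\in J$, and that

$$\mathbf E\sum_{\ell\in J}\Theta_\ell(e_\ell)=\mathbf E\int_0^\infty n_{Y_\ell}(\Theta_\ell)\,d\ell \tag{1}$$

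for every predictable $\Theta_\ell(w)\ge0$. Put

$$\tau_\ell=\int_0^\ell m(Y_s)\,ds+\sum_{s\in J,\,s\le\ell}T(e_s),\qquad L(t)=\inf\{\ell:\tau_\ell>t\}.$$

The *pasted process* is given by $X_t=e_\ell(t-\tau_{\ell-})$ if $\tau_{\ell-}\le t<\tau_\ell$, and by $X_t=Y_{L(t)}$ for all other $t$.

Finally, for $\lambda>0$, define the bounded kernels

$$N_\lambda f(b)=m(b)f(b)+n_b\Big(\int_0^Te^{-\lambda t}f(w(t))\,dt\Big),$$
$$B_\lambda h(b)=\lambda m(b)h(b)+n_b\big((1-e^{-\lambda T})h(w(T))\big).$$

If $(Q_\ell)$ is the semigroup of $Y$, let $(Q^\lambda_\ell)$ be the solution, obtained by iteration, of

$$Q^\lambda_\ell=Q_\ell-\int_0^\ell Q^\lambda_sB_\lambda Q_{\ell-s}\,ds, \tag{2}$$

and let $K_\lambda=\int_0^\infty Q^\lambda_\ell\,d\ell$. Our main result is the following.

**Theorem 1.** *Let $\mathbb P^0$ be a minimal process stopped on a closed set $F$.*

*(i) Every boundary system has a realization, for any initial law of $Y$. There is a unique extension $\mathbb P$ such that, for all $b\in F$, the pasted process of any realization with $Y_0=b$ has law $\mathbb P_b$.*

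*(ii) Every extension is obtained in this way from exactly one boundary system.*

*The resolvent of the extension is*

$$U_\lambda f(x)=\mathbb E^0_x\Big(\int_0^Te^{-\lambda t}f(X_t)\,dt+e^{-\lambda T}K_\lambda N_\lambda f(X_T)\Big),\qquad x\in E. \tag{3}$$

If $F$ is a point, $Y$ is constant and we recover the theorem of Itô and Salisbury for Hunt processes. In general, $Y$ is a free parameter subject only to (B1)–(B3). It need not solve a stochastic equation, and $n_b$ need only be measurable in $b$. The theorem does not decide whether a given formal operator on $F$ generates a process.

**Corollary 1.** *Assume that the minimal process has continuous paths. An extension has continuous paths if and only if equality holds in (B1) and $n_b(w(0)\in D)=0$ outside a null set.*

We next return to self-similar processes. Let $E$ be a closed cone in a Euclidean space and $F$ a closed ray, identified isometrically with $[0,\infty[$. For a fixed $\alpha>0$, let $H_aw(t)=aw(a^{-1/\alpha}t)$. A Hunt process is *self-similar* if $H_a\mathbb P_x=\mathbb P_{ax}$ for all $a>0$ and all $x$. We assume that $\mathbb P^0$ is self-similar.

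A *Lévy boundary condition* is a pair $(\xi,\nu)$ as follows. The measure $\nu$ on $\mathcal U$ has infinite mass and satisfies (K1)–(K3) at $b=1$, with $\nu(1-e^{-T})=1$. The Lévy process $\xi$ has lifetime $\zeta$, and is either killed or drifts to $-\infty$. Its Lévy measure, with the killing rate as a mass at $-\infty$, dominates $\nu(\log w(T)\in\cdot)$ away from $0$.

Let $c(x)=\nu(1-e^{-x^{1/\alpha}T})$. An extension *obeys* $(\xi,\nu)$ if its boundary system has two properties. First, $n_x=H_x\nu/c(x)$ for $x>0$. Second, started from $x>0$ and until it reaches $0$, $Y$ is the process $xe^\xi$ time-changed by the inverse of $\int_0^\cdot c(xe^{\xi_s})\,ds$.

The extension *passes through the vertex* if $Y$ reaches $0$ a.s., the point $0$ is regular and recurrent for $Y$, and $Y$ spends no time at $0$ and leaves it continuously. The size of an excursion is $\rho(w)=T(w)^\alpha\vee\sup_t|w(t)|$.

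**Theorem 2.** *For a Lévy boundary condition $(\xi,\nu)$, the following are equivalent:*

*(i) there is a $\theta\in\,]0,1/\alpha[$ such that $\mathbf E(e^{\theta\xi_1},1<\zeta)=1$ and $\nu(\rho^\theta,\rho>2)<\infty$;*

*(ii) there is a self-similar extension that obeys $(\xi,\nu)$ and passes through the vertex.*

*The extension in (ii) is then unique.*

**Example 1.** *Let $E$ be a planar wedge of angle $\omega\le\pi$. Let the minimal process be Brownian motion, normally reflected on one side and stopped on the other side $F$, and let $\nu$ be its excursion measure from $1$. Up to a constant factor, the admissible processes $\xi$ are those that are killed or drift to $-\infty$ and have a Laplace exponent of the form*

$$\lambda\tan(\omega\lambda)+\Psi(\lambda),$$

*where $\Psi$ is the exponent of an arbitrary, possibly killed, Lévy process. The extension in Theorem 2 exists if and only if*

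$$\theta\tan(\omega\theta)+\Psi(\theta)=0\quad\text{for some }0<\theta<\min\{2,\pi/(2\omega)\}.$$

The choice $\Psi(\lambda)=-\lambda\tan\beta$ corresponds to oblique reflection at an angle $\beta$ towards the vertex. The criterion then reads $0<\beta/\omega<2$, in agreement with Varadhan and Williams [24]. Other choices add diffusion and arbitrary scale-invariant jumps along the side.

Several ingredients of the proofs are borrowed. Formula (3) has the form found by Sato and Ueno [22]. When all points of $F$ are regular, the decomposition in Section 2.1 is that of Motoo and Maisonneuve. Our verification of the strong Markov property belongs to the circle of ideas of [20, 21]. Exponential weights at irregular points are a standard device for local times at one point.

The main new step is to attach the excursions to the jumps of a process $Y$ given in advance, using only (B1). This marking is not constructed in a Markovian way, but equation (2) shows that the law of the result does not depend on how it is done.

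Section 2 contains the proofs of Theorem 1 and Corollary 1. Theorem 2 and Example 1 are proved in Section 3.

## 2. Proofs

We use two remarks repeatedly. In (1), $Y_\ell$ may be replaced by $Y_{\ell-}$. So a Borel property of $(b,w)$ that holds $n_b$-a.e. for every $b$ holds a.s. for all the pairs $(Y_{\ell-},e_\ell)$. Also, a realization shifted at a finite stopping time $\sigma$ and conditioned on an event of $\mathcal H_\sigma$ is again a realization.

**Lemma 1.** *Assume (1) and let $\mathcal B\subset F\times\mathcal U$ be Borel. Let $a_\ell$ be the number of $s\in J\cap\,]0,\ell]$ with $(Y_{s-},e_s)\in\mathcal B$, and let $\tilde a_\ell=\int_0^\ell n_{Y_s}(w:(Y_s,w)\in\mathcal B)\,ds$. Then, a.s.,*
$$\inf\{\ell:a_\ell=\infty\}=\inf\{\ell:\tilde a_\ell=\infty\}.$$

**Proof.** The two processes have the same mean at every stopping time. At the first passage time of one of them above $k$, its value is at most $k+1$, so the other is a.s. finite. Let $k\to\infty$. □

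Until Section 2.1, we fix a boundary system $(\mathbb Q,n)$.

**Lemma 2.** *There is a realization for any initial law.*

**Proof.** Let $Y$ be the boundary process with this initial law, in its own usual filtration. Let $R^j$ be the time of its first jump of size greater than $1/j$, and put

$$\psi_0(x,y)=\sum_{j\ge1}2^{-j}1_{\{d(x,y)>1/j\}}\,\mathbb Q_y(1-e^{-R^j}).$$

This function is strictly positive off the diagonal. The strong Markov property at the successive jumps greater than $1/j$ produces a telescoping sum, so that

$$\mathbf E\sum_\ell e^{-\ell}\psi_0(Y_{\ell-},Y_\ell)\le1. \tag{4}$$

For predictable $\Theta_\ell(y)\ge0$, define

$$\mu(\Theta)=\mathbf E\sum_{\ell:\,Y_{\ell-}\ne Y_\ell}\Theta_\ell(Y_\ell),\qquad \mu'(\Theta)=\mathbf E\int_0^\infty n_{Y_{\ell-}}\big(\Theta_\ell(w(T)),\,w(T)\ne Y_{\ell-}\big)\,d\ell.$$

By (B1), the Markov property and (4), we have $\mu'(\Theta)\le\mu(\Theta)<\infty$ whenever

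$$\Theta_\ell(y)=\psi_0(Y_{\ell-},y)\,1_A\,1_{]s,t]}(\ell)\,1_B(y),$$

with $A$ in the past at time $s$ and $B$ Borel. The sets $A\times\,]s,t]\times B$ form a generating semiring. Hence both measures are $\sigma$-finite and $\mu'\le\mu$. Let $p_\ell(y)\in[0,1]$ be a predictable version of $d\mu'/d\mu$.

By (K1), the restriction of $n_x$ to $\{w(T)\ne x\}$ can be disintegrated with respect to $y=w(T)$. This gives a Borel probability kernel $\pi(x,y;dw)$. Enumerate the jumps of $Y$ by stopping times. Using independent uniform variables, retain a jump time $\ell$ with probability $p_\ell(Y_\ell)$, and then choose $e_\ell$ according to $\pi(Y_{\ell-},Y_\ell;\cdot)$.

For the remaining excursions, choose a Borel map $\chi:F\times\,]0,\infty[\,\to\mathcal U\cup\{\partial\}$ such that the image of Lebesgue measure under $\chi(x,\cdot)$, restricted to $\mathcal U$, is $n_x(\cdot,w(T)=x)$. Take an independent Poisson measure on $]0,\infty[^2$ with unit intensity. For each atom $(\ell,v)$, put $e_\ell=\chi(Y_{\ell-},v)$ unless this equals $\partial$. Almost surely, $Y$ does not jump at these times.

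Let $(\mathcal H_\ell)$ be generated by $Y$, the Poisson measure and the uniform variables, each revealed at its jump time. Adding all the auxiliary variables at time $0$ affects neither the Hunt property of $Y$ nor the compensator of its jumps. Moreover, the value of an $(\mathcal H_\ell)$-predictable process at a jump time does not involve the uniform variables of that jump. Integrating these variables out and using $p\mu=\mu'$, we obtain

$$\mathbf E\sum_{\ell\text{ retained}}\Theta_\ell(Y_\ell,e_\ell)=\mathbf E\int_0^\infty n_{Y_\ell}\big(\Theta_\ell(w(T),w),\,w(T)\ne Y_\ell\big)\,d\ell$$

for predictable $\Theta_\ell(y,w)\ge0$. The choice $\Theta=1_{\{y\ne w(T)\}}$ shows that $e_\ell(T)=Y_\ell$. The compensation formula for the Poisson measure supplies the part of (1) on $\{w(T)=Y_\ell\}$. □

To start from $x\in D$, we allow an initial excursion. We give $Y_0$ the law of $X_T$ under $\mathbb P^0_x$. With one more uniform variable, we choose an $\mathcal H_0$-measurable path $e_0$ of law $\mathbb P_x^0$ with $e_0(T)=Y_0$. We add $T(e_0)$ to $\tau$, set $\tau_{0-}=0$, and paste as before.

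**Lemma 3.** *In any realization, $\tau$ is finite and tends to infinity. For every finite stopping time $\sigma$ and all bounded Borel $h$ and $f$,*

$$\mathbf E\big(e^{-\lambda(\tau_{\sigma+\ell}-\tau_\sigma)}h(Y_{\sigma+\ell})\mid\mathcal H_\sigma\big)=Q_\ell^\lambda h(Y_\sigma), \tag{5}$$

$$\mathbf E\Big(\int_0^\infty e^{-\lambda t}f(X_{\tau_\sigma+t})\,dt\ \Big|\ \mathcal H_\sigma\Big)=K_\lambda N_\lambda f(Y_\sigma). \tag{6}$$

**Proof.** It suffices to compute expectations when $\sigma=0$ and $\tau_0=0$. The sum $\sum_{s\le\ell}(1-e^{-T(e_s)})$ has mean at most $\ell$, so $\tau_\ell<\infty$. The process $\mathcal E_\ell=e^{-\lambda\tau_\ell}$ satisfies

$$\mathcal E_\ell=1-\lambda\int_0^\ell\mathcal E_sm(Y_s)\,ds-\sum_{s\in J,\,s\le\ell}\mathcal E_{s-}(1-e^{-\lambda T(e_s)}).$$

Multiply by $h(Y_\ell)$ and take expectations. In the term at time $s$, the strong Markov property replaces $h(Y_\ell)$ by $Q_{\ell-s}h(Y_s)$. Since $Y_s=e_s(T)$ on $J$, formula (1) gives

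$$\mathbf E(\mathcal E_\ell h(Y_\ell))=\mathbf E(Q_\ell h(Y_0))-\int_0^\ell\mathbf E\big(\mathcal E_s\,B_\lambda Q_{\ell-s}h(Y_s)\big)\,ds.$$

We have $\lambda\wedge1\le B_\lambda1\le\lambda\vee1$. The upper bound lets us iterate, which yields (5). The lower bound, with $h=1$, gives $\mathbf E\int_0^\infty\mathcal E_s\,ds\le1/(\lambda\wedge1)$. Hence $\tau_\infty=\infty$, and $K_\lambda$ is a bounded positive Borel kernel. Finally,

$$\int_0^\infty e^{-\lambda t}f(X_t)\,dt=\int_0^\infty\mathcal E_\ell\,(mf)(Y_\ell)\,d\ell+\sum_{\ell\in J}\mathcal E_{\ell-}\int_0^{T(e_\ell)}e^{-\lambda t}f(e_\ell(t))\,dt,$$

and (6) follows from (1) and (5). □

**Lemma 4.** *In any realization, the following hold almost surely.*

*(a) If $Y_0=b\in I$, then $J$ has a first point $\sigma_1$, $Y=b$ on $[0,\sigma_1[$, and $e_{\sigma_1}$ has law $n_b/n_b(\mathcal U)$.*

*(b) On each non-trivial interval of constancy of $\tau$, $Y$ is constant, with value in $I$.*

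*(c) $X$ is càdlàg and $X_{\tau_\ell}=Y_\ell$ for all $\ell$.*

**Proof.** (a) Let $\sigma'$ be the exit time from $b$ and $q=n_b(w(T)\ne b)$. The points of $J$ in $]0,\sigma']$ occur at a finite rate. If $q>0$, then by (1) and (B3), the mean number of them with $e_\ell(T)\ne b$ is $q\cdot q^{-1}=1$. The only candidate is $\sigma'$, so $\sigma'\in J$. If $q=0$, then $\sigma'=\infty$. In both cases $\sigma_1\le\sigma'$, and (1) gives

$$\mathbf E(G(e_{\sigma_1}),\sigma_1<\infty)=n_b(G)\,\mathbf E(\sigma_1).$$

Taking $G=1$ shows that $\sigma_1<\infty$ and identifies the constant.

(b) Let $r$ be rational. If $Y_r\notin I$, then (B3) and Lemma 1 show that $\tau_\ell>\tau_r$ for all $\ell>r$. If $Y_r\in I$, then (a), applied conditionally on $\mathcal H_r$, shows that $Y$ and $\tau$ are constant until the next point of $J$. The excursion at that point starts from $Y_r$. Right-continuity now gives (b).

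(c) If $\tau$ is constant just after $\ell$, we have just seen that $X_{\tau_\ell}=Y_\ell$. Otherwise, this is the definition of $X$.

By (B2) and Lemma 1, a bounded interval contains only finitely many $\ell\in J$ with $\sup_td(e_\ell(t),Y_{\ell-})>\varepsilon$. Since $X_t$ is either $Y_{L(t)}$ or a point of $e_{L(t)}$, it follows that

$$X_{t_k}\to Y_\ell\ \text{ if }\ \ell<L(t_k)\to\ell,\qquad X_{t_k}\to Y_{\ell-}\ \text{ if }\ \ell>L(t_k)\to\ell. \tag{7}$$

A bounded strictly monotone sequence $(t_k)$ to which (7) does not apply eventually lies in a single excursion. Thus $X$ is càdlàg. □

**Proof of Theorem 1(i).** Consider any realization, with or without an initial excursion. Let $f\ge0$ be bounded and Borel, let $u=K_\lambda N_\lambda f$, and define $U_\lambda f$ by (3). Thus $U_\lambda f=u$ on $F$, and $U_\lambda f(x)=\mathbb E_x^0(\Phi)$ on $D$, where

$$\Phi(w)=\int_0^Te^{-\lambda t}f(w(t))\,dt+e^{-\lambda T}u(w(T)).$$

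Let $S$ be a finite $(\mathcal G_{t+})$-stopping time, and let $W\ge0$ be bounded and $\mathcal G_{S+}$-measurable. Both are evaluated on the pasted process. We claim that

$$\mathbf E\Big(W\int_0^\infty e^{-\lambda t}f(X_{S+t})\,dt\Big)=\mathbf E(W\,U_\lambda f(X_S)). \tag{8}$$

Let $X^{\ell,w}$ be the path that equals $X$ on $[0,\tau_{\ell-}[$ and $w(\cdot-\tau_{\ell-})$ afterwards. The path $X$ killed at $\tau_{\ell-}$ is adapted and, coordinate by coordinate, left-continuous in $\ell$. Hence

$$S_\ell(w)=S(X^{\ell,w})-\tau_{\ell-},\qquad W_\ell(w)=W(X^{\ell,w})$$

are predictable. Recall that if two paths agree on $[0,t[$ and $S<t$ on one of them, then $S$ and $W$ take the same values on both.

Put $\sigma=L(S)$. Since $\{\sigma<\ell\}=\{S<\tau_{\ell-}\}$, the last remark shows that $\sigma$ is an $(\mathcal H_\ell)$-stopping time and that $S$ and $W$ are $\mathcal H_\sigma$-measurable. By (6), the event $\{S=\tau_\sigma\}$ contributes equally to the two sides of (8). So does the event that $S$ falls in the initial excursion, by (6) at time $0$ and the strong Markov property of $\mathbb P^0$.

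Otherwise, there is exactly one $\ell\in J$ such that $0\le S_\ell(e_\ell)<T(e_\ell)$. Apply (6) at the stopping times that exhaust $J$, and then (1). The remaining contributions to the two sides of (8) become

$$\mathbf E\int_0^\infty n_{Y_\ell}\big(W_\ell\,\Phi\circ s_{S_\ell},\ 0\le S_\ell<T\big)\,d\ell$$

and

$$\mathbf E\int_0^\infty n_{Y_\ell}\big(W_\ell\,U_\lambda f(w(S_\ell)),\ 0\le S_\ell<T\big)\,d\ell.$$

Fix the sample point and $\ell$, and write $b=Y_\ell$. Either $S_\ell<0$ for all $w$, or $S_\ell$ is a $(\mathcal G_{t+})$-stopping time and $W_\ell$ is $\mathcal G_{S_\ell+}$-measurable. Consider the latter case.

The two integrands agree on $\{w(S_\ell)\in D\}$. Indeed, on $\{S_\ell\ge r\}$ with $r>0$, this follows from (K2) at time $r$ and the strong Markov property of $\mathbb P^0$, and we let $r\downarrow0$. On $\{S_\ell=0,w(0)\in D\}$, it follows in the same way from (K2) at time $0$.

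There remains the event $\Lambda=\{S_\ell=0,w(0)=b\}\in\mathcal G_{0+}$. By (1),

$$\mathbf E\int_0^\infty n_{Y_\ell}(0\le S_\ell<T)\,d\ell\le1,$$

so $n_b(\Lambda)<\infty$ almost everywhere. If $b\notin I$, then (K3)(a) forces $n_b(\Lambda)=0$. If $b\in I$, then $W_\ell1_\Lambda$ is $n_b$-a.e. constant. In that case, Lemma 4(a) and (6), at the times $0$ and $\sigma_1$, give $n_b(\Phi)=n_b(\mathcal U)u(b)$. This proves (8).

Now choose, for each $x$, a realization whose pasted process starts from $x$, and put $P_tf(x)=\mathbf E f(X_t)$. For bounded continuous $f$, this function is right-continuous in $t$. Its Laplace transform is the Borel function $U_\lambda f(x)$. So $P_t$ is a Borel kernel that does not depend on the choices made.

Inverting the Laplace transform in (8) gives $\mathbf E(Wf(X_{S+t}))=\mathbf E(WP_tf(X_S))$. Every pasted process is therefore strong Markov with semigroup $(P_t)$. Its law $\mathbb P_x$ depends only on the starting point, and in a Borel way. For $x\in D$, the stopped process has law $\mathbb P^0_x$ by construction.

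It remains to prove quasi-left-continuity. Let $S_k\uparrow S$ be bounded stopping times, and let $\sigma_k=L(S_k)\uparrow\sigma$. We work on the event that $S_k<S$ for all $k$.

The restriction of $\sigma$ to $\{\sigma_k<\sigma\text{ for all }k\}$ is predictable. On this event, a.s., $Y_{\sigma-}=Y_\sigma$, and $\sigma\notin J$ by (1). Then $S=\tau_{\sigma-}=\tau_\sigma$, and (7) gives $X_{S_k}\to Y_\sigma=X_S$.

If instead $\sigma_k=\sigma$ eventually, then $\tau_{\sigma-}<S\le\tau_\sigma$. There is then a rational $r$ with $X_r\in D$ and $r<S\le r+T\circ s_r$. The Markov property at $r$ and the quasi-left-continuity of $\mathbb P^0$ give $X_{S_k}\to X_S$.

Thus $\mathbb P$ is an extension with resolvent (3). It is unique, because an extension is determined by the laws $\mathbb P_b$, $b\in F$. □

### 2.1. The boundary system of an extension

Let $\mathbb P$ be an extension, with its usual filtration. We prove the existence statement of Theorem 1(ii).

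Put $\varphi(x)=\mathbb E_x(1-e^{-T})$ and $I=\{b\in F:\varphi(b)>0\}$. This will be the set $I$ of the kernel constructed below. Since $1-\varphi$ is $1$-excessive, $\varphi(X)$ is right-continuous.

The set $M=\{t:X_t\in F\text{ or }X_{t-}\in F\}$ is a.s. unbounded and equal to the closure of $\{t:X_t\in F\}$. Let $\mathsf G$ be the set of left endpoints of its contiguous intervals $]g,g'[$. For $g\in\mathsf G$, put

$$e^g=X_{(g+\cdot)\wedge g'},\qquad b_g=\begin{cases}X_g,&X_g\in F,\\X_{g-},&X_g\in D.\end{cases}$$

By the strong Markov property and the zero–one law, for every stopping time $S$,

$$\text{a.s. on }\{X_S\in F\},\qquad S\in\mathsf G\iff X_S\in I. \tag{9}$$

The visits to $I$ are exhausted by a sequence of stopping times $R_j$ with disjoint graphs. Indeed, the $k$th visit $R$ to $\{b\in F:\varphi(b)\ge\varepsilon\}$ satisfies $\mathbb E_x(e^{-R})\le(1-\varepsilon)^{k-1}$, so these visits do not accumulate.

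*Step 1: a local time.* Consider the Borel function

$$v(x)=\mathbb E_x\Big(\int_0^\infty e^{-t}1_F(X_t)\,dt+\sum_{g\in\mathsf G,\ g>0,\ X_g\notin I}(e^{-g}-e^{-g'})\Big).$$

View each term of the sum as a mass at $g$. Then $\mathbb E_x(e^{-S}v(X_S))$ is the mean mass of $]S,\infty[$, so $v$ is bounded and $1$-excessive.

Suppose that $S_k\uparrow S$. On the event that $S_k<S<\infty$ for all $k$, we have $X_{S-}=X_S$, and (9) shows that there is no mass at $S$. Therefore $\mathbb E_x(e^{-S_k}v(X_{S_k}))\to\mathbb E_x(e^{-S}v(X_S))$.

A bounded $1$-excessive function with this property is the $1$-potential of a continuous additive functional $A$ [3, Section IV.3], which may be taken perfect [23]. Moreover, $A_t$ is the limit in probability of the Borel functionals $\int_0^tk(v-e^{-1/k}P_{1/k}v)(X_s)\,ds$ [7, Chapter VII]. The joint law of $(X,A)$ is thus Borel in the starting point.

Let $\bar A_t=A_t+\sum_{R_j\le t}\varphi(X_{R_j})$ and $V_t=\inf\{s\ge t:X_s\in F\}$. Split $\int_{V_S}^\infty e^{-t}dt$ between $M$ and its contiguous intervals. By (9) and the strong Markov property at the $R_j$,

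$$\mathbb E_x(e^{-V_S})=\mathbb E_x\int_{[S,\infty[}e^{-t}\,d\bar A_t \tag{10}$$

for every stopping time $S$. Comparing (10) at $S$ and at $V_S$, we see that $d\bar A$ does not charge $[S,V_S[$. Comparing it at $S$ and at the first point $S'\ge S$ with mass at or immediately after it, we find $V_{S'}=V_S$, and so $S'=V_S$. Taking rational $S$ shows that the support of $d\bar A$ is $M$.

From now on, we start from $b\in F$. Let $\eta_j$ be independent standard exponential variables, independent of $X$, and put

$$L_t=A_t+\sum_{R_j\le t}\varphi(X_{R_j})\eta_j,\qquad\tau_\ell=\inf\{t:L_t>\ell\},\qquad Y_\ell=X_{\tau_\ell}.$$

The support of $dL$ is again $M$. So $\tau_0=0$, the process $Y$ is càdlàg and $F$-valued on $[0,L_\infty[$, and the jumps of $\tau$ correspond to the contiguous intervals of $M$. Let $J$ be the set of jump times of $\tau$, and put $e_\ell=e^g$ with $g=\tau_{\ell-}$. Then $e_\ell(T)=Y_\ell$. By (10),

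$$\mathbb E_b\int_0^\infty e^{-\tau_\ell}\,d\ell=1. \tag{11}$$

*Step 2: regeneration.* Let $(\mathcal H_\ell)$ be the usual filtration generated by $(\tau_s,s\le\ell)$ and $X_{\cdot\wedge\tau_\ell}$. For every stopping time $\sigma$, on $\{\tau_\sigma<\infty\}$, we claim that

$$\text{given }\mathcal H_\sigma,\quad(X_{\tau_\sigma+\cdot},\ \tau_{\sigma+\cdot}-\tau_\sigma)\ \text{ has the law of }(X,\tau)\text{ under }\mathbb P_{Y_\sigma}. \tag{12}$$

First fix the path $X$, and let $\tau^t$ be the inverse of $r\mapsto dL([t,r])$. The increments of $L$ are independent and its atoms are exponential. By lack of memory, $\tau$ is a Markov process whose law from the state $t$ is that of $\tau^t$.

For bounded $h$, the function $t\mapsto\mathbf E\int_0^\infty e^{-qs}h(\tau_s^t)\,ds$ is right-continuous at every $t$ that is not an atom. This is because $\tau^{t'}$ is $\tau^t$ shifted by $dL([t,t'[)$. Moreover, $\tau$ stays at each atom during an interval that is open on the right. The resolvent is therefore right-continuous along the paths of $\tau$, and $\tau$ is strong Markov.

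So, given $X$ and $\mathcal H_\sigma$, the process $\tau_{\sigma+\cdot}-\tau_\sigma$ is built from $X_{\tau_\sigma+\cdot}$ with fresh exponential variables. Now add all the $\eta_j$ to the filtration of $X$ at time $0$. In this filtration $X$ is still a Hunt process, $\tau_\sigma$ is a stopping time, and $\mathcal H_\sigma$ is contained in the past at $\tau_\sigma$. The strong Markov property of $X$ gives (12).

By (11) and (12), $e^{-\tau_\ell}+\int_0^\ell e^{-\tau_s}ds$ is a martingale. Let $\tau^c$ be the continuous part of $\tau$, and let

$$C_\ell=\tau_\ell^c+\sum_{s\in J,\,s\le\ell}(1-e^{-T(e_s)}).$$

Since $M$ is unbounded, $\tau_\ell\uparrow\infty$ as $\ell\uparrow L_\infty$. We also have $-de^{-\tau_\ell}=e^{-\tau_{\ell-}}dC_\ell$. So the compensator of $dC$ on $[0,L_\infty[$ is $d\ell$. As $C_{L_\infty-}=\infty$, it follows that $L_\infty=\infty$ a.s.

It also follows that $J$ contains no predictable time. The quasi-left-continuity of $X$, applied at the times $\tau_{\sigma_k}$ for $\sigma_k\uparrow\sigma$, then gives that of $Y$. Thus $Y$ is a Hunt process on $F$. Call its laws $\mathbb Q$.

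*Step 3: the kernel.* Identify $\mathcal U\cup\{\partial\}$ with a Borel subset of $[0,1]$, and put

$$\Gamma=d\tau^c_\ell\otimes\delta_\partial+\sum_{\ell\in J}(1-e^{-T(e_\ell)})\,\delta_{(\ell,e_\ell)},\qquad\kappa_b^k=k\,\mathbb E_b\,\Gamma(]0,1/k]\times\cdot).$$

Each $\kappa^k$ is a Borel probability kernel. For a continuous $G:[0,1]\to[0,1]$, the measure $\int G(w)\Gamma(d\ell,dw)$ is dominated by $dC$. Its compensator therefore has the form $\gamma_\ell\,d\ell$, with $0\le\gamma\le1$. By (12), Lebesgue's differentiation theorem and dominated convergence, for a.e. $s$,

$$\kappa^k_{Y_s}(G)=\mathbb E_b\Big(k\int_s^{s+1/k}\gamma_\ell\,d\ell\ \Big|\ \mathcal H_s\Big)\longrightarrow\gamma_s\quad\text{a.s.}$$

Let $\kappa_b$ be the weak limit of $\kappa_b^k$ if this limit exists and is carried by $\mathcal U\cup\{\partial\}$. Let $\kappa_b=\delta_\partial$ otherwise. Using a countable dense family of functions $G$, we see that $\Gamma$ has compensator $\kappa_{Y_\ell}d\ell$ under every $\mathbb P_b$.

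Define $n_b=(1-e^{-T})^{-1}\kappa_b$ on $\mathcal U$, so that $m(b)=\kappa_b(\{\partial\})$. Then (1) holds. Being continuous, $\tau^c$ equals its compensator $\int_0^\cdot m(Y_s)\,ds$. Hence $X$ is the process pasted from $(Y,e)$.

*Step 4: the conditions.* Let $b\in I$. Under $\mathbb P_b$, the process $Y$ equals $b$ until the first point of $J$, which is exponential with mean $\varphi(b)$ and independent of $X$. By (1),

$$n_b=\mathbb P_b(X_{\cdot\wedge T}\in\cdot)/\varphi(b).$$

This gives (K1), (K2) and, by the zero–one law, (K3)(b). The holding time of $Y$ at $b$ is a geometric sum of these exponential times. Its parameter is $n_b(w(T)\ne b)$, as (B3) requires.

For $b\in F\setminus I$, we have $\tau_\ell>0$ for all $\ell>0$, and (B3) follows from Lemma 1. Condition (B1) follows from (1) and the identity $e_\ell(T)=Y_\ell$.

Let $\ell\in J$ and $g=\tau_{\ell-}$. If $X_g\in I$, then $Y$ holds at $X_g$ just before $\ell$. If $X_g\notin I$, then $g$ is not an atom of $dL$, so $Y_{\ell-}=X_{g-}$. If $X_g\in F\setminus I$, then also $X_{g-}=X_g$, by (9) at the jump times of $X$. In all cases $Y_{\ell-}=b_g$, and so

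$$\mathbb E_b\sum_{g\in\mathsf G}e^{-g}G(b_g,e^g)=\mathbb E_b\int_0^\infty e^{-\tau_\ell}\,n_{Y_\ell}(G(Y_\ell,\cdot))\,d\ell \tag{13}$$

for Borel $G\ge0$. A càdlàg path has, in bounded time, only finitely many excursions that reach a distance greater than $\varepsilon$ from $b_g$. Lemma 1 therefore gives (B2), and also (K1) outside a null set.

Fix a rational $r\ge0$. The times $g+r$ such that $e^g(r)\in D$ are exhausted by stopping times; for $r=0$ they are the jump times from $F$ to $D$. Apply the strong Markov property at these times, with an arbitrary extra factor $h(b_g)$ in (13). This gives the identity in (K2), for fixed $W$ and $G$, outside a null set.

Let $W$ and $G/(1-e^{-T})$ run through the indicators of countable generating algebras. Then (K2) holds outside a single null set for all rational $r$. It follows for all $r$ by the Markov property of $\mathbb P^0$.

If $b_g\notin I$, then either $e^g(0)\in D$, or $e^g(0)=b_g$ and $\varphi(e^g(1/k))\to\varphi(b_g)=0$. By (13), the same alternative holds $n_b$-a.e., for $b\notin I$ outside a null set. For such a point $b$, let $\Lambda\in\mathcal G_{0+}$ be a subset of $\{w(0)=b\}$ of finite measure. By (K2) and dominated convergence,

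$$n_b(1-e^{-T},\Lambda)=\lim_{k\to\infty}n_b\big(\varphi(w(1/k)),\ \Lambda,\ T>1/k\big)=0.$$

Thus (K3)(a) holds.

The exceptional null sets are Borel and do not meet $I$. Setting $n_b=0$ on their union changes none of the integrals along $Y$. We obtain a boundary system $(\mathbb Q,n)$ of which $(Y,e)$ is a realization, and whose extension is $\mathbb P$. □

### 2.2. Uniqueness

Let $(\mathbb Q,n)$ be any boundary system with extension $\mathbb P$, and take a realization started from $b\in F$. Let $\ell\in J$ and $g=\tau_{\ell-}$. If $e_\ell(0)\in F$, then $Y_{\ell-}=X_g$ by (K3). If $e_\ell(0)\in D$, then $Y_{\ell-}\notin I$. By Lemma 4, $\tau$ is then not constant just before $\ell$, and $Y_{\ell-}=X_{g-}$.

Hence the intervals $]\tau_{\ell-},\tau_\ell[$ are the contiguous intervals of $M$, and $Y_{\ell-}=b_g$. By (1) and (5),

$$\mathbb E_b\sum_{g\in\mathsf G}e^{-g}G(b_g,e^g)=\int K_1(b,dx)\,n_x(G(x,\cdot)),$$
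$$\mathbb E_b\int_0^\infty e^{-t}(h1_F)(X_t)\,dt=K_1(mh)(b).$$

Take $G(x,w)=h(x)(1-e^{-T(w)})$ and add the two identities. This expresses $K_1h$ in terms of $\mathbb P$ alone. The null sets are exactly the sets charged by no $K_1(b,\cdot)$, so the first identity now determines $n$ up to a null set.

By (5), $(Q^1_\ell)$ is a semigroup with potential $K_1$, and $K_11\le1$. For $0<q<1$, its $q$-resolvent is $\sum_{j\ge0}(-q)^jK_1^{j+1}$. Since $Q_\ell^1h(b)$ is right-continuous in $\ell$ for bounded continuous $h$, this determines $Q^1$.

Finally, read (2) with $\lambda=1$ as a Volterra equation for $Q$. It is unaffected by a change of $n$ on a null set, and it has a unique bounded solution. So $\mathbb Q$ is determined too. This completes the proof of Theorem 1. □

### 2.3. Proof of Corollary 1

If $X$ is continuous, every excursion starts in $F$, and $Y=X\circ\tau$ can jump only at points of $J$. Both conditions then follow from (1).

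Conversely, equality in (B1) for the function $\psi_0$ of (4) implies that all the jumps of $Y$ occur on $J$. Each $e_\ell$ starts from $Y_{\ell-}$, ends at $Y_\ell$, and is continuous by (K2). So $X$ has no jump in any interval $]\tau_{\ell-},\tau_\ell]$. At any other $t>0$, we have $t=\tau_{\ell-}$ and $X_{t-}=Y_{\ell-}$ for some $\ell$, by (7). Then $X_t=e_\ell(0)$ if $\ell\in J$, and $X_t=Y_\ell$ if $\ell\notin J$. In both cases $X_t=Y_{\ell-}$. □

## 3. Proofs of Theorem 2 and Example 1

We use the following result of Rivero [19, Theorem 2 and equation (2)]. Consider the pssMp of index $\alpha$ associated with $\xi$ by Lamperti's transformation. It has a self-similar recurrent extension $Z$ that leaves $0$ continuously if and only if $\mathbf E(e^{\theta\xi_1},1<\zeta)=1$ for some $\theta\in\,]0,1/\alpha[$. In that case $Z$ is unique, and the potential of its excursion measure is

$$C\,x^{1/\alpha-1-\theta}\,dx,\qquad x>0, \tag{14}$$

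with $0<C<\infty$. The process $Z$ is Feller and spends no time at $0$ [2, 18].

We first translate self-similarity into a property of the boundary process. Consider an extension that obeys $(\xi,\nu)$ and passes through the vertex. By concavity, $c(x)\ge x^{1/\alpha}$ on $]0,1]$. So the functional $\int_0^\cdot Y_\ell^{1/\alpha}/c(Y_\ell)\,d\ell$ is finite and strictly increasing, and it is unbounded by recurrence. Time-changing $Y$ by its inverse gives a Hunt process $Z$. This process extends the pssMp, is recurrent at $0$ and leaves $0$ continuously. We recover $Y$ by time-changing $Z$ by the inverse of

$$t\mapsto\int_0^tc(Z_s)Z_s^{-1/\alpha}\,ds. \tag{15}$$

**Lemma 5.** *The extension is self-similar if and only if $Z$ is.*

**Proof.** In a realization, replace $(Y,e)$ by $(aY,H_ae)$, and change the clock by the inverse of $\int_0^\cdot c(aY_\ell)/c(Y_\ell)\,d\ell$. The integrand lies between $1$ and $a^{1/\alpha}$. Since $H_an_x=(c(ax)/c(x))\,n_{ax}$, we obtain a realization of a boundary system with the same kernel $n$. Its pasted process is $H_aX$, and its boundary process is obtained from $H_aZ$ through (15). By Theorem 1, the extensions $(H_a\mathbb P_{x/a})$ and $(\mathbb P_x)$ coincide if and only if their boundary processes do. □

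**Proof of Theorem 2: (i) implies (ii).** Let $Z$ be the recurrent extension of the pssMp. Let $h\ge0$ be locally bounded on $]0,\infty[$, with $\int_0^1h(x)x^{-1-\theta}dx<\infty$. Then $\int_0^th(Z_s)Z_s^{-1/\alpha}ds$ is finite for all $t$. Indeed, by (14), the part where $Z\le1$ has finite mean between two inverse local times. Before the first visit to $0$, that part is at most $\int_0^\zeta(h1_{]0,1]})(xe^{\xi_s})\,ds$. This has finite mean when $h$ is increasing, because then $h(x)=O(x^\theta)$ at $0$ and the potential measure of $\xi$ is uniformly bounded on unit intervals. We only use increasing $h$. On the part where $Z>1$, the integrand is locally bounded.

The first function we use is $h=c$. Since $\alpha\theta<1$,

$$\int_0^1c(x)x^{-1-\theta}\,dx\le\text{const}\cdot\nu(T\wedge T^{\alpha\theta})<\infty.$$

Thus (15) is finite, continuous, strictly increasing and unbounded. Time-changing $Z$ by its inverse gives a Hunt process $Y$ on $F$.

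Put $n_x=H_x\nu/c(x)$ for $x>0$, and $n_0=0$. By scaling, this is an excursion kernel. Condition (B1) is the assumed domination of $\nu(\log w(T)\in\cdot)$ by the Lévy measure of $\xi$. Condition (B3) holds because $\nu$ is infinite and $Y$ spends no time at $0$.

For (B2), take $h(x)=\nu(x\sup_td(w(t),1)>\varepsilon)$. This function is finite and increasing. For small $x$ it is at most $\nu(\rho>\varepsilon/(2x))$, so it has the required integrability.

Theorem 1 now gives an extension that obeys $(\xi,\nu)$ and passes through the vertex. It is self-similar by Lemma 5. □

**Proof of Theorem 2: (ii) implies (i), and uniqueness.** By Lemma 5, $Z$ is a self-similar recurrent extension that leaves $0$ continuously. Rivero's theorem gives Cramér's condition with $\theta<1/\alpha$, and it determines $Z$. It therefore determines $Y$, and hence the extension.

It remains to prove the moment condition. Let $T_0$ be the hitting time of the vertex by $X$. By scaling, there is a $\delta\in\,]0,1/2]$ such that

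$$\mathbb P_y\Big(T_0\le1,\ \sup_{t\le T_0}|X_t|\le1\Big)\ge\frac12,\qquad y\in F,\ y\le\delta.$$

In the realization of Section 2.1, call $\ell\in J$ *large* if $Y_{\ell-}<\delta$ and $\rho(e_\ell)>1$. After a large point, no other can occur until $Y$ has entered $[0,\delta]$. Apply the strong Markov property at that entrance time. It shows that each large point is, with conditional probability at least $1/2$, the last one in its excursion of $Y$ away from $0$.

Count the excursions of $Y$ that contain a large point, as a function of the local time of $Z$ at $0$. The count is locally finite, because $X$ is càdlàg. By (12), it is a Poisson process, so it has finite mean. The mean number of large points per unit of local time is at most twice this mean. By (1), (14) and the identity $\rho(H_xw)=x\rho(w)$, that number equals

$$C\int_0^\delta x^{-1-\theta}\,\nu(\rho>1/x)\,dx.$$

Since $\nu(\rho>2)<\infty$ by (K1), the finiteness of this integral is equivalent to $\nu(\rho^\theta,\rho>2)<\infty$. □

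**Proof of Example 1.** Here $\alpha=1/2$. The minimal process is Brownian motion stopped on leaving a wedge of angle $2\omega$, folded along the bisector. Multiplying $\nu$ and the exponent of $\xi$ by a common constant does not affect condition (i) of Theorem 2. We may therefore compute with the Brownian excursion measure $\nu=\lim_{\varepsilon\downarrow0}\varepsilon^{-1}\mathbb P^0_{e^{i\varepsilon}}$; see [4].

The logarithm maps the unfolded wedge onto a strip. The Poisson kernel of the strip shows that $\log w(T)$ has, under $\nu$, the symmetric density

$$j(y)=\frac{\pi}{16\omega^2}\left(\frac1{\sinh^2(\pi y/4\omega)}+\frac1{\cosh^2(\pi y/4\omega)}\right).$$

In polar coordinates $(r,\vartheta)$, the harmonic extension of $r^\lambda$ is $r^\lambda\cos(\lambda(\omega-\vartheta))/\cos(\lambda\omega)$. Differentiating at $\vartheta=0$ gives

$$\int_{\mathbb R}(\cosh(\lambda y)-1)\,j(y)\,dy=\lambda\tan(\omega\lambda),\qquad|\lambda|<\pi/(2\omega).$$

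The integral is infinite for all other real $\lambda$.

A Lévy measure dominates $j(y)\,dy$ exactly when the process is the sum of the symmetric pure jump process with Lévy density $j$ and an independent Lévy process. This gives the stated form of the exponent, and shows that any Cramér root satisfies $\theta<\pi/(2\omega)$.

For Brownian motion in a wedge of angle $2\omega$, the variable $\rho$ has finite moments of every order less than $\pi/(2\omega)$, uniformly over bounded sets of starting points [5]. By the Markov property of $\nu$ on leaving a small disc around $1$, the moment condition of Theorem 2 holds automatically. What remains of condition (i) is the existence of a root $\theta<1/\alpha=2$. □
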